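\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Automatic shifts are substitution shifts]{Automatic Shifts are Substitution Shifts:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{substitution dynamical systems, automatic sequences, factors, automorphisms}
\subjclass{Primary 37B10, 11B85, Secondary 37B05}

\begin{abstract}
In this article we give a short proof of a theorem of M\"ullner and Yassawi: every infinite shift factor of a primitive constant length substitution shift is the image of another such shift under a letter-to-letter conjugacy. The proof consists of one count of words and one use of the pigeonhole principle. It needs neither a recognizability theorem nor the maximal equicontinuous factor. We show by example that the length of the substitution must in general be replaced by a power. Finally, we use the same tools to reprove their structure theorems on letter exchanging maps and twisted compressions.
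\end{abstract}

\maketitle

\section{Introduction}

In this article we return to the factors of constant length substitution shifts. If $\theta$ is a primitive substitution of length $r$ and $\tau$ is a letter-to-letter code, then $Y=\tau(X_\theta)$ is called an automatic shift. M\"ullner and Yassawi \cite[Theorem 22]{MY} proved that when $Y$ is infinite, the substitution and the code can be chosen again so that the code is a conjugacy. Thus the class of constant length substitution shifts is closed, up to conjugacy, under taking infinite shift factors, which settled a question of Durand and Leroy \cite{DL}. Our main purpose is to give a simpler proof of this result, which is Theorem \ref{th:main} below.

The proof in \cite{MY} has a dynamical part and a combinatorial part. The first determines the maximal equicontinuous factor of $Y$, using the work of Dekking \cite{dekking}, and combines it with Moss\'e's recognizability theorem \cite{Mosse}. The second studies periodic, asymptotic disjoint and reachable pairs of letters. It shows that some power of $\theta$ is {\em pair-aperiodic} and that this property survives minimisation of the automaton, and it then treats two kinds of pairs separately \cite[Lemmas 15, 18, 19 and 21]{MY}. Cabezas \cite{Cabezas} extended the theorem to constant-shape substitutions in higher dimensions, also by way of recognizability and the maximal equicontinuous factor. The other accounts that we know \cite{BKY,GK,KM} refer to \cite{MY} for the proof.

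Our strategy is to choose the power of $\theta$ by looking at the code. By the pigeonhole principle there is a $p$ such that the word $\tau\theta^p(a)$ determines the word $\tau\theta^{2p}(a)$ (Lemma \ref{pigeonhole}). We take as new letters the pairs
\[
\bigl(\tau(a),\ \tau\theta^p(a)\bigr).
\]
The choice of $p$ then shows both that $\theta^p$ acts on the new letters, and that a substituted block of new letters can be recovered from its image in $Y$. This replaces the whole combinatorial part. What is left is to locate the blocks, and a count of words does so (Lemma \ref{phase}). The only outside facts used are the basic properties of primitive substitution shifts, notably minimality, and the Morse--Hedlund bound.

The count of words is due to Dekking \cite{dekking} and was adapted to automatic shifts in \cite[Lemma 4]{MY}. Here we run it at a single level and finish with a divisibility argument, so that no theory of cyclic partitions or eigenvalues is required. As in \cite{MY}, the new substitution turns out to be the minimisation of a power of $\theta$; merging letters that have equal images also appears in \cite{BDM}. The simplification lies in the choice of the power and in the proof of injectivity that this choice allows.

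The new substitution has length $r^p$. The same happens in the proof in \cite{MY}, although the statement there does not display the power, and this is the form in which the theorem is quoted in \cite{GK,KM}. In Remark \ref{exponent} we recover the particular exponent used in \cite{MY}, and in Example \ref{power-needed} we show that a power cannot be avoided.

Finally, in Section \ref{automorphisms}, on which Theorem \ref{th:main} does not depend, we give short proofs of the two structure theorems for automorphisms in \cite{MY}. After a conjugacy, every automorphism of finite order exchanges letters (Theorem \ref{letters}), and an automorphism that moves points by $\frac1k$ comes from a twisted $k$-compression (Theorem \ref{roots}). We do not revisit the description of the letter exchanging maps in terms of minimal sets. Statement numbers in \cite{MY} refer to the arXiv version.

\section{Preliminaries}

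\subsection{Shifts and codes}

Alphabets are finite, and $\sigma$ denotes the left shift on $\A^\Z$ for every alphabet $\A$. We write $x_{[i,j)}=x_i\ldots x_{j-1}$, index finite words from $0$, and write composition of maps as juxtaposition. A {\em shift} is a nonempty closed set $X\subset\A^\Z$ with $\sigma X=X$. A homeomorphism is {\em minimal} if it has no nonempty proper closed invariant set. Two minimal sets of the same homeomorphism are equal or disjoint.

A {\em factor map} between shifts is a continuous surjection that commutes with $\sigma$. It is a {\em conjugacy} if it is injective. A {\em code} is a map between alphabets, applied letter by letter to words and sequences.

We use the bound of Morse and Hedlund \cite{MH}: {\em an infinite shift has more than $N$ words of length $N$, for every $N$.} Indeed, if the number of words did not increase from some length to the next, then each word of that length would extend uniquely in both directions, and the shift would be finite.

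\subsection{Substitutions of constant length}

A {\em length $r$ substitution}, where $r\geq2$, is a map $\theta:\A\to\A^r$. It acts on words and sequences by concatenation, with $\theta(x)_{[rn,rn+r)}=\theta(x_n)$, so that $\theta\sigma=\sigma^r\theta$. It is {\em primitive} if, for some $n$, every word $\theta^n(a)$ contains every letter. The set $X_\theta$ consists of the sequences each of whose subwords occurs in some $\theta^n(a)$.

If $\theta$ is primitive, then $X_\theta$ is a minimal shift, $\theta(X_\theta)\subset X_\theta$, and $X_{\theta^n}=X_\theta$ for all $n\geq1$; see \cite[Chapter 5]{Queffelec}. For every $n\geq 0$ we then have
\begin{equation}\label{cover}
X_\theta=\bigcup_{0\leq i<r^n}\sigma^i\theta^n(X_\theta),
\end{equation}
because the right hand side is a nonempty closed invariant subset of $X_\theta$.

\section{Shift factors of substitution shifts}

\subsection{Automatic shifts are conjugate to substitution shifts}

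In this subsection $\theta$ is a primitive length $r$ substitution on $\A$, the map $\tau$ is a code on $\A$, and $Y=\tau(X_\theta)$. The first lemma says that a point of $Y$ determines where its substituted blocks begin.

\begin{lem}\label{phase}
Suppose that $Y$ is infinite. If $\sigma^i\tau\theta(w)=\sigma^j\tau\theta(w')$ with $w,w'\in X_\theta$, then $i\equiv j\pmod r$.
\end{lem}

\begin{proof}
Fix $n\geq1$ with $2^n\geq|\A|^2$, and let $Z=\tau\theta^n(X_\theta)$. This is a minimal set for $\sigma^{r^n}$, since $\tau\theta^n\sigma=\sigma^{r^n}\tau\theta^n$. By \eqref{cover}, $w$ and $w'$ are shifts of points in $\theta^{n-1}(X_\theta)$. So, after changing $i$ and $j$ by multiples of $r$, the minimal sets $\sigma^iZ$ and $\sigma^jZ$ meet, and are therefore equal. Hence $\sigma^dZ=Z$ for $d=\gcd(i-j,r^n)$, and \eqref{cover} gives
\[
Y=Z\cup\sigma Z\cup\dots\cup\sigma^{d-1}Z.
\]
Every word of length $r^n$ in $Y$ thus starts at one of the first $d$ positions of a word $\tau\theta^n(ab)$ with $a,b\in\A$. By the Morse--Hedlund bound, $r^n<d|\A|^2$, so that $r^n/d<2^n$. Each prime factor of the integer $r^n/d$ therefore has multiplicity at most $n-1$, and it divides $r$. Thus $r^n/d$ divides $r^{n-1}$. This means that $r$ divides $d$, and so $r$ divides $i-j$.
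\end{proof}

\begin{lem}\label{pigeonhole}
There is a $p\geq1$ such that, for all $a,b\in\A$,
\[
\tau\theta^p(a)=\tau\theta^p(b)\iff\tau\theta^{2p}(a)=\tau\theta^{2p}(b).
\]
\end{lem}

\begin{proof}
Let $E_n=\{(a,b)\in\A^2:\tau\theta^n(a)=\tau\theta^n(b)\}$. Then $(a,b)\in E_{n+1}$ if and only if $(\theta(a)_j,\theta(b)_j)\in E_n$ for all $0\leq j<r$. So $(E_n)$ is an orbit of a self-map of the finite set of subsets of $\A^2$, and it is eventually periodic. Any large enough multiple $p$ of its period satisfies $E_p=E_{2p}$.
\end{proof}

\begin{thm}[M\"ullner--Yassawi]\label{th:main}
Let $\theta$ be a primitive length $r$ substitution, and let $\tau$ be a code such that $Y=\tau(X_\theta)$ is infinite. Then there are an integer $p\geq1$, a primitive length $r^p$ substitution $\eta$ and a code $\bar\tau$ such that $\bar\tau:X_\eta\to Y$ is a conjugacy.
\end{thm}

\begin{proof}
Take $p$ from Lemma \ref{pigeonhole}, and define a code $\rho$ on $\A$ by
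\[
\rho(a)=\bigl(\tau(a),\ \tau\theta^p(a)\bigr).
\]
Let $\bar\tau$ be the projection to the first entry, so that $\tau=\bar\tau\rho$. The word $\rho\theta^p(a)$ consists of the letters of $\tau\theta^p(a)$, paired with the successive length $r^p$ blocks of $\tau\theta^{2p}(a)$. By the choice of $p$,
\begin{equation}\label{key}
\tau\theta^p(a)=\tau\theta^p(b)\ \Longrightarrow\ \rho\theta^p(a)=\rho\theta^p(b).
\end{equation}
In particular, $\eta(\rho(a)):=\rho\theta^p(a)$ is a well defined length $r^p$ substitution on $\rho(\A)$. Since $\eta^n\rho=\rho\theta^{pn}$, it is primitive and $\rho(X_\theta)\subset X_\eta$. By minimality $\rho(X_\theta)=X_\eta$, and so $\bar\tau(X_\eta)=Y$.

To see that $\bar\tau$ is injective on $X_\eta$, let $x,x'\in X_\theta$ satisfy $\tau(x)=\tau(x')$. We must show that $\rho(x)=\rho(x')$. Using \eqref{cover}, write $x=\sigma^i\theta^p(w)$ and $x'=\sigma^j\theta^p(w')$ with $w,w'\in X_\theta$ and $0\leq i,j<r^p$. Lemma \ref{phase}, applied to $\theta^p$, gives $i=j$. Hence $\tau\theta^p(w_n)=\tau\theta^p(w'_n)$ for every $n\in\Z$, and \eqref{key} gives $\rho(x)=\rho(x')$.
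\end{proof}

\subsection{Recodings and arbitrary shift factors}

To pass from codes to arbitrary factor maps one uses the classical sliding block representation of a substitution \cite[Section 5.4]{Queffelec}. We state it in a form that will also serve in Section \ref{automorphisms}; compare the proof of \cite[Lemma 48]{MY}.

\begin{lem}\label{recoding}
Let $T$ be a minimal homeomorphism of a compact metric space $X$, and let $\theta:X\to X$ satisfy $\theta T=T^r\theta$, where $r\geq2$. Let $\rho$ be a continuous map from $X$ onto an alphabet, and put $\hat\rho(x)=(\rho(T^nx))_{n\in\Z}$. Suppose that $\rho(x)$ determines the word
\[
\eta(\rho(x)):=\hat\rho(\theta x)_{[0,r)}.
\]
Then $\eta$ is a primitive length $r$ substitution, $\hat\rho(X)=X_\eta$, $\hat\rho T=\sigma\hat\rho$ and $\hat\rho\theta=\eta\hat\rho$.
\end{lem}

\begin{proof}
Clearly $\hat\rho T=\sigma\hat\rho$, so $\hat\rho(X)$ is a minimal shift in which every letter occurs. Also
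\[
\hat\rho(\theta x)_{[rn,rn+r)}=\hat\rho(\theta T^nx)_{[0,r)}=\eta(\hat\rho(x)_n),
\]
that is, $\hat\rho\theta=\eta\hat\rho$. Hence all the words $\eta^n(c)$ occur in $\hat\rho(X)$. Every long enough word of this minimal shift contains every letter, so $\eta$ is primitive. Moreover $X_\eta\subset\hat\rho(X)$, and minimality gives equality.
\end{proof}

\begin{cor}\label{factors}
The conclusion of Theorem \ref{th:main} holds for every infinite shift $Y$ which is a factor of $X_\theta$.
\end{cor}

\begin{proof}
Let $F:X_\theta\to Y$ be a factor map. By uniform continuity, $F(x)_0$ is a function of $\rho(x)=x_{-\ell}\ldots x_\ell$ for some $\ell$. This word determines $\theta(x)_{[-\ell,r+\ell)}$, so Lemma \ref{recoding} applies with $T=\sigma$. Thus $Y$ is the image under a code of the primitive length $r$ substitution shift $\hat\rho(X_\theta)$, and Theorem \ref{th:main} applies.
\end{proof}

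\subsection{The length of the new substitution}

\begin{remark}\label{exponent}
One can take $\eta$ to have length $r^q$, where $q$ is the least eventual period of $(E_n)$. For this, let $\rho$ be the quotient map of the equivalence relation $\bigcap_{n\geq0}E_{nq}$, which is the minimisation of $(\theta^q,\tau)$. Both $\theta^q$ and $\tau$ pass to the quotient. If $p$ is a large multiple of $q$, then $E_p=E_{p+nq}$ for all $n\geq0$. This gives \eqref{key}, and the proof of injectivity is unchanged.

We thereby recover the form of the theorem used in \cite[Theorem 2.7]{BKY}, in which no power is taken if $\theta$ is pair-aperiodic. Consider the graph on $\A^2$ with edges $(a,b)\to(\theta(a)_j,\theta(b)_j)$. Pair-aperiodicity means that every off-diagonal vertex lying on a cycle carries a loop. Now $(a,b)\notin E_n$ exactly when a path of length $n$ leads from $(a,b)$ to a vertex outside $E_0$. Such a path avoids the diagonal, and if $n\geq|\A|^2$ it repeats a vertex, so it can be lengthened by a loop. Hence $E_{n+1}\subset E_n$ for large $n$, and $q=1$.
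\end{remark}

The next example shows that no exponent $p$ works for all $\theta$ and $\tau$, even if the conjugacy is not required to be a code.

\begin{example}\label{power-needed}
Fix $m\geq3$. On $\A=\Z/m\Z$, let $\theta(a)$ be the two-letter word $(a+1)\,0$, and let $\tau$ be the indicator function of the letter $0$. We claim that $Y=\tau(X_\theta)$ is infinite, and that if $Y$ is conjugate to $X_\eta$ with $\eta$ primitive of length $2^p$, then $m$ divides $p$.

Let $\nu(s)$ be the $2$-adic valuation of $s$, reduced modulo $m$. By induction, $\theta^n(x)_s=\nu(s)$ for any sequence $x$ whenever $2^n\nmid s$. In particular $\theta$ is primitive. Given $x\in X_\theta$, choose integers $t_n$ with $x\in\sigma^{t_n}\theta^n(X_\theta)$. At each coordinate $l$ there are two possibilities:
\begin{enumerate}
\item $2^n\nmid l+t_n$ for some $n$, and then $x_{l+2^j}=x_l$ for all $j\geq n$;
\item $2^n\mid l+t_n$ for all $n$, and then $x_{l+s}=\nu(s)$ for all $s\neq0$.
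\end{enumerate}
The second occurs for $l=0$ and $x$ in the nonempty set $\bigcap_n\theta^n(X_\theta)$. For this $x$ and any $N\geq1$, the letter $\tau(x)_{2^jN}$ varies with $j$. So $\tau(x)$ is not periodic, and $Y$ is infinite.

The same alternative shows that, for $c\in\Z/m\Z$ and $y\in Y$, the limit
\[
L_c(y)=\lim_{j\to\infty,\ j\equiv c\ (\mathrm{mod}\ m)}\sigma^{2^j}(y)
\]
exists. Its $l$-th coordinate is $y_l$ in the first case and $\tau(c)$ in the second. Thus $L_c=L_{c'}$ on $Y$ if and only if $\tau(c)=\tau(c')$.

A conjugacy with $X_\eta$ turns $\eta$ into a continuous map $H:Y\to Y$ with $H\sigma=\sigma^{2^p}H$, and hence $HL_c=L_{c+p}H$. The maps $L_c$ commute with $\sigma$, and by \eqref{cover} the shifts of $H(Y)$ cover $Y$. So $L_c=L_{c'}$ implies $L_{c+p}=L_{c'+p}$. In other words, $\tau(c)=\tau(c')$ implies $\tau(c+p)=\tau(c'+p)$. If $m\nmid p$, this fails for $c=-p$ and $c'\notin\{0,-p\}$.
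\end{example}

\section{Letter exchanging maps and twisted compressions}\label{automorphisms}

In this section $\theta$ is a primitive length $r$ substitution on $\A$, and $X=X_\theta$ is infinite. An {\em automorphism} is a conjugacy from $X$ to itself, and it is {\em letter exchanging} if it is a code. By minimality, two automorphisms that agree at one point are equal.

\subsection{Recognizability and $\kappa$-values}

We first collect some known facts, which follow quickly from Lemmas \ref{phase} and \ref{pigeonhole} with $\tau=\Id$. They are recognizability \cite{Mosse}, the odometer factor \cite{dekking}, the homomorphism $\kappa$ of \cite{CQY}, and the renormalisation of automorphisms used in \cite{HP,CQY}.

The map $\theta$ is injective on $X$. Indeed, suppose that $\theta(x)=\theta(x')$. Take $p$ from Lemma \ref{pigeonhole}, and write $x=\sigma^i\theta^p(w)$ and $x'=\sigma^j\theta^p(w')$ with $0\leq i,j<r^p$. Then $\sigma^{ir^p}\theta^{2p}(w)=\sigma^{jr^p}\theta^{2p}(w')$, and Lemma \ref{phase}, applied to $\theta^{2p}$, gives $i=j$. So $\theta^{2p}(w)=\theta^{2p}(w')$, whence $\theta^p(w)=\theta^p(w')$ and $x=x'$.

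By Lemma \ref{phase}, applied to $\theta^n$, the closed sets in \eqref{cover} are disjoint. We can therefore define a continuous map $\pi$ from $X$ to the $r$-adic integers $\Z_r$ by
\[
\pi(x)\equiv i\pmod{r^n}\iff x\in\sigma^i\theta^n(X).
\]
It satisfies $\pi\sigma=\pi+1$ and $\pi\theta=r\pi$. If $\Phi$ is an automorphism, then $\pi\Phi-\pi$ is continuous and $\sigma$-invariant, so it is a constant $\kappa(\Phi)$. This defines a homomorphism $\kappa:\Aut(X,\sigma)\to\Z_r$.

The set $\pi^{-1}(0)=\bigcap_n\theta^n(X)$ is nonempty. It has at most $|\A|^2$ points, since for every $n$ their words $x_{[-r^n,r^n)}$ have the form $\theta^n(ab)$. The group $K=\ker\kappa$ acts freely on this set, so $K$ is finite. As $\Z_r$ has no additive torsion, $K$ is exactly the set of automorphisms of finite order.

Finally, an automorphism $\Psi$ with $\kappa(\Psi)=rt$, where $t\in\Z_r$, preserves $\theta(X)=\pi^{-1}(r\Z_r)$. Hence
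\begin{equation}\label{renormalise}
\kappa(\Psi)=rt\ \Longrightarrow\ \theta^{-1}\Psi\theta\in\Aut(X,\sigma)\ \text{ and }\ \kappa(\theta^{-1}\Psi\theta)=t.
\end{equation}

\subsection{Automorphisms of finite order}

The following recoding takes the place of strong injectivity and of the bounds on radii used in \cite{MY}. For $k=1$ it is the standard way of making a finite group act by codes; see for example \cite{AKM}. The idea of reading a substitution along the orbits of $\Phi$ is from \cite[Lemma 48]{MY}; for roots of the shift, the authors of \cite{MY} credit the key insights to Quas.

\begin{prop}\label{window}
Let $k\geq1$, and let $\Phi$ be an automorphism such that $\kappa(\Phi)=\frac1k$, $\theta\Phi=\Phi^r\theta$, and $\Phi$ is minimal. Then there are a primitive length $r$ substitution $\eta$ and a homeomorphism $X\to X_\eta$ that turns $\Phi$ into $\sigma$, turns $\theta$ into $\eta$, and turns each $g\in K$ commuting with $\Phi$ into a letter exchanging map.
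\end{prop}

\begin{proof}
Consider the finite set $W=\kappa^{-1}\{-j/k:0\leq j<k\}$, and put
\[
\rho(x)=\bigl((\gamma x)_0\bigr)_{\gamma\in W}.
\]
We check the hypothesis of Lemma \ref{recoding} with $T=\Phi$. Let $0\leq i<r$, and let $\gamma\in W$ have $\kappa(\gamma)=-j/k$. Since $k$ is invertible in $\Z_r$, it is coprime to $r$. So there are integers $j'$ and $s$ with $0\leq j'<k$ and
\[
rj'+i-j=ks.
\]
The left hand side lies strictly between $-k$ and $kr$, so $0\leq s<r$. Now $\kappa(\sigma^{-s}\gamma\Phi^i)=-rj'/k$, and \eqref{renormalise} provides $\gamma'\in W$ with $\gamma\Phi^i\theta=\sigma^s\theta\gamma'$. Therefore
\[
(\gamma\Phi^i\theta x)_0=\theta\bigl((\gamma'x)_0\bigr)_s,
\]
which is determined by $\rho(x)$. Lemma \ref{recoding} now gives $\eta$ and $\hat\rho:X\to X_\eta$.

Since $\sigma^n\Phi^{-kn}\in K\subset W$, the letter $x_n$ is the entry of $\rho(\Phi^{kn}x)$ indexed by this automorphism. Hence $\hat\rho$ is injective. If $g\in K$, then $Wg=W$, so $\rho(gx)$ is obtained from $\rho(x)$ by a fixed permutation $\bar g$ of its entries. If $g$ commutes with $\Phi$, it follows that $\hat\rho(gx)_n=\bar g(\hat\rho(x)_n)$ for every $n$.
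\end{proof}

Taking $\Phi=\sigma$ and $k=1$ gives the following result, which in \cite{MY} is obtained by combining Theorems 32 and 33.

\begin{thm}\label{letters}
The shift $X_\theta$ is conjugate to a primitive length $r$ substitution shift on which every automorphism of finite order is letter exchanging.
\end{thm}

\subsection{Automorphisms with $\kappa$-value $1/k$}

We recall two constructions, from \cite{Cobham} and \cite{MY} respectively.

\begin{definition}
Let $\eta$ be a primitive length $r$ substitution such that $\sigma^k$ is minimal on $X_\eta$. Its {\em $k$-compression} is the length $r$ substitution whose letters are the words $u$ of length $k$ in $X_\eta$, and which sends $u$ to $\eta(u)$ cut into $r$ words of length $k$.

If $\zeta$ is a length $r$ substitution and $g$ is a letter exchanging automorphism of $X_\zeta$ with $g^r=g$, then the {\em twist} of $\zeta$ by $g$ is the substitution given by $\zeta_g(a)_j=g^j(\zeta(a)_j)$ for $0\leq j<r$.
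\end{definition}

The substitution $\theta$ has {\em height one} if, for a $\theta$-periodic point $u\in X$, no integer $h>1$ coprime to $r$ divides every $n$ with $u_n=u_0$. Dekking \cite{dekking} proved that in this case $(\Z_r,+1)$ is the maximal equicontinuous factor of $X$. We need only the consequence that $\sigma^m$ is minimal on $X$ whenever $m$ is coprime to $r$.

The next result is \cite[Theorem 46]{MY}, without the assumption of strong injectivity. We display the power of $\theta$ that is also taken in the proof there, and we choose $\Phi$ as in \cite[Lemma 47]{MY}.

\begin{thm}\label{roots}
Suppose that $\theta$ has height one and that some automorphism of $X_\theta$ has $\kappa$-value $\frac1k$, where $k\geq1$. Then there is a primitive substitution $\eta$ of length $r^p$, for some $p\geq1$, such that $X_\theta$ is conjugate to the shift of a twist of the $k$-compression of $\eta$.
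\end{thm}

\begin{proof}
By \eqref{renormalise}, the map $\Phi\mapsto\theta^{-1}\Phi^r\theta$ sends the nonempty finite set $\kappa^{-1}(\frac1k)$ to itself, so it has a periodic point $\Phi$. Its $p$-th iterate is $\Phi\mapsto\theta^{-p}\Phi^{r^p}\theta^p$. The map $g\mapsto\theta^{-1}g\theta$ sends $K$ injectively to itself, so it is a permutation of finite order. Replacing $\theta$ by a suitable $\theta^p$, and $r$ by $r^p$, we may assume that
\[
\theta\Phi=\Phi^r\theta\qquad\text{and}\qquad\theta g=g\theta\ \text{ for all }g\in K.
\]
Let $g=\sigma\Phi^{-k}$. It lies in $K$ and commutes with $\Phi$, and $g^r\theta=\theta g=g\theta$. Hence $g^r=g$, so that $\Phi^{k(r-1)}=\sigma^{r-1}$. This map is minimal because the height is one. Therefore $\Phi$ and $\Phi^k$ are minimal.

Take $\eta$ from Proposition \ref{window}, and let $\zeta$ be its $k$-compression. By Lemma \ref{recoding}, with $T=\sigma^k$ and $\rho(z)=z_{[0,k)}$, cutting sequences into words of length $k$ is a homeomorphism from $X_\eta$ onto $X_\zeta$. The resulting homeomorphism $X\to X_\zeta$ turns $\Phi^k$ into $\sigma$, turns $\theta$ into $\zeta$, and turns $g$ into a letter exchanging map $\bar g$ with $\bar g^r=\bar g$. It therefore turns $\sigma=g\Phi^k$ into $T=\bar g\sigma$. In particular $T$ is minimal and $\zeta T=T^r\zeta$.

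Apply Lemma \ref{recoding} to $X_\zeta$ with this $T$ and with $\rho(z)=z_0$. The map $\hat\rho(z)=(\bar g^n(z_n))_{n\in\Z}$ is injective, and $\hat\rho(\zeta z)_j=\bar g^j(\zeta(z_0)_j)$ for $0\leq j<r$. So the substitution given by the lemma is $\zeta_{\bar g}$, and $\hat\rho$ conjugates $(X_\zeta,T)$ to $(X_{\zeta_{\bar g}},\sigma)$.
\end{proof}

\end{document}
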